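\documentclass[aps,showpacs,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{{\bf S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{Spin-glass instability of short-range Heisenberg and XY ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An arbitrarily weak infinite-range random exchange is known to turn the short-range spherical ferromagnet into a spin glass. We prove that this also happens for classical spins with any finite number $n\ge2$ of components, when the random exchange couples all the components. In dimensions $d\le4$ the spontaneous magnetization vanishes at every temperature and every disorder strength $\Delta>0$. For $d=3$ and ferromagnetic exchange $J$, the magnetization in a field $h$ obeys $M\le C(J^3h/\Delta^4)^{1/7}$. Spin-glass order is present whenever $\Delta^2$ times the sum of the squared susceptibilities of the pure magnet exceeds unity. For $d\ge3$ this holds at all $\Delta>0$ below a temperature independent of $\Delta$. We also prove that ferromagnetism is destroyed by arbitrarily weak Gaussian traceless tensor couplings with the dipolar $r^{-3}$ decay. Neither the replica trick nor any assumption about replica symmetry is used.
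\end{abstract}

\pacs{75.10.Nr, 75.10.Hk, 64.60.Cn}

\maketitle

The soft transverse modes of an isotropic ferromagnet make its order sensitive to quenched disorder. Timonin \cite{Tim} gave a solvable example: the three-dimensional spherical ferromagnet with an additional infinite-range random exchange, which imitates random dipolar forces. Any amount of this exchange replaces the ferromagnetic phase by a spin glass, whereas a mean-field ferromagnet tolerates a finite amount \cite{KTJ}. The spherical model, however, is Gaussian apart from one constraint, and it describes only the limit $n\to\infty$ of $n$-component spins \cite{Sta}. Ref.~\onlinecite{Tim} leaves open whether Heisenberg magnets have a threshold disorder strength.

Several related results are known. Following Imry and Ma \cite{IM}, Aharony \cite{Aha} gave a physical argument that random off-diagonal exchange destroys ferromagnetism below four dimensions. Vijay, Kim and Lee \cite{VKL} recently found this instability for short-range random matrix couplings, again at $n=\infty$ and by the replica method. The theorem of Aizenman and Wehr \cite{AW} and its quantum and quantitative versions \cite{AGL,DHP} are rigorous at finite $n$. They concern local disorder and the quantity to which it couples linearly. For a random exchange this quantity is not the magnetization.

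Here we prove three statements for every finite $n\ge2$. First, with infinite-range random tensor exchange the magnetization obeys the explicit inequality (\ref{main}), which excludes a threshold for $d\le4$. Second, under the condition (\ref{crit}) the resulting state has spin-glass order. Third, there is no threshold either when the random tensors decay with distance like dipolar forces. The method is to bound the averaged susceptibility from both sides. The lower bound is a Bogoliubov inequality \cite{Mer}, whose use for random fields goes back to Schuster \cite{Sch}. The upper bound, Eq.~(\ref{stab}), is the main new step. It resembles the de Almeida--Thouless condition \cite{AT}, but it holds whether or not replica symmetry is broken.

We place unit vectors $\bS_x\in\mathbb{R}^n$ on a periodic cubic lattice of $N=L^d$ sites. Their components $S_i$, $i=(x,a)$, form an $nN$-vector $\bS$. The Hamiltonian is
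\begin{equation}
\cH=\cH_0-h\,{\bf e}\cdot\bS-\Delta X,\qquad
\cH_0=-J\sum_{\langle xy\rangle}\bS_x\cdot\bS_y,\qquad
X=\frac1{\sqrt{2N}}\sum_{i,j}g_{ij}S_iS_j .
\label{ham}
\end{equation}
Here $J,\Delta>0$, $e_{x,a}=\delta_{a1}$, and the $g_{ij}$ are independent standard Gaussian variables. Any two spin components thus have a random coupling of variance $\Delta^2/N$. Replacing the constraints $|\bS_x|=1$ by the single constraint $\bS^2=N$ gives, up to normalization, the Hamiltonian of Ref.~\onlinecite{Tim}.

We write $\E$ for the disorder average, $\langle\cdot\rangle$ for the thermal average at $T=1/\beta>0$, and $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. Replicas $\bS^1,\bS^2,\dots$ are independent samples from the same Gibbs measure, with overlaps $R_{\alpha\gamma}=\bS^\alpha\cdot\bS^\gamma/N$. For fixed configurations $\E X(\bS^1)X(\bS^2)=NR_{12}^2/2$. We put
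\[
P_N=\frac{\E\ln Z}{\beta N},\quad M_N=\E\langle S_{0,1}\rangle,\quad
\chi_{ij}=\beta\,\E\langle S_i;S_j\rangle,\quad
Q_N=\E\langle R_{12}\rangle,\quad q_N=\E\langle R_{12}^2\rangle ,
\]
\[
\varepsilon({\bf k})=2J\sum_{s=1}^d(1-\cos k_s)\le Jk^2,\qquad
\int_{\bf k}=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}.
\]

The limit $P(\Delta,h)=\lim P_N$ exists by the argument of Guerra and Toninelli \cite{GT}. Divide the lattice into cubes of side $\ell$ and a negligible remainder, and give each part its own independent $X$. Since $R^2$ is convex, this raises the covariance of the random energy at fixed variance, and so lowers $\E\ln Z$. Hence $\liminf P_N\ge P_{\ell^d}-O(1/\ell)$, which implies convergence. The function $P$ is convex, and even in $h$. The magnetization $M(h)$ is its right derivative in $h$, and the spontaneous magnetization is $M_0=M(+0)$.

To probe the susceptibility we introduce an auxiliary source, to be removed at the end. Let $W$ be an $nN\times nN$ matrix which multiplies Fourier components by a continuous even function $W({\bf k})\ge0$, not identically zero. In spin space it acts either as the identity or as the projector on the transverse components $a\ge2$. We add to $\cH$ the term $-\lambda\,{\bm\xi}\cdot W^{1/2}\bS$, where ${\bm\xi}$ is a standard Gaussian vector independent of $g$.

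The functions $P_N(\Delta,h,\lambda)$ are convex and locally bounded uniformly in $N$. Along a subsequence, which we use from now on, they converge to a convex function $\tilde P$ with $\tilde P(\Delta,h,0)=P(\Delta,h)$. We call a point with $\Delta,h,\lambda>0$ \emph{regular} if $\tilde P$ is differentiable there. Almost all such points are regular. At a regular point the quantities conjugate to $h$ and $\lambda$ are self-averaging:
\begin{equation}
\E\left\langle\left|{\bf z}\cdot\bS/N-\mu\right|\right\rangle\to0
\qquad\text{for}\quad
({\bf z},\mu)=({\bf e},\,\tilde M\equiv\partial_h\tilde P)
\quad\text{and}\quad
({\bf z},\mu)=(W^{1/2}{\bm\xi},\,\partial_\lambda\tilde P).
\label{self}
\end{equation}
Indeed, the Gaussian Poincar\'e inequality gives ${\rm Var}\ln Z=O(N)$, so $\ln Z/(\beta N)\to\tilde P$ in probability. The Gibbs weight of the event ${\bf e}\cdot\bS>N(\tilde M+\delta)$ is at most $e^{-\beta Ns(\tilde M+\delta)}Z(h+s)/Z(h)$. For small fixed $s>0$ this tends to zero in probability. The lower tail and the second case are treated in the same way, and the bound $|{\bf z}\cdot\bS|/N\le|{\bf z}|/\sqrt N$ supplies uniform integrability.

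Let $\rho_{\alpha\gamma}=\bS^\alpha\cdot W\bS^\gamma/N$. Define $c_p(\gamma)=1$ for $\gamma\le p$ and $c_p(p+1)=-p$. Let $f$ be a uniformly bounded function of the first $p$ replicas, and let $\alpha\le p$. Integration by parts in ${\bm\xi}$ gives
\[
N^{-1}\E\langle f\,{\bm\xi}\cdot W^{1/2}\bS^\alpha\rangle
=\beta\lambda\sum_{\gamma=1}^{p+1}c_p(\gamma)\,\E\langle f\rho_{\alpha\gamma}\rangle .
\]
For $f=1$ the right side equals $\lambda N^{-1}\Tr W\chi$. At a regular point Eq.~(\ref{self}) therefore yields an identity of the Ghirlanda--Guerra type \cite{GG},
\begin{equation}
\beta\sum_{\gamma=1}^{p+1}c_p(\gamma)\,\E\langle f\rho_{\alpha\gamma}\rangle=u\,\E\langle f\rangle+o(1),
\qquad
u\equiv\lim N^{-1}\Tr W\chi=\lambda^{-1}\partial_\lambda\tilde P .
\label{gg}
\end{equation}
We also define $w=\lim N^{-1}\Tr W^2>0$ and $\kappa=\Delta^2u^2/w$.

We can now bound the susceptibility from above. At fixed ${\bm\xi}$ we expand $\langle S_i\rangle$ in Hermite polynomials of the $g_{jl}$. Parseval's identity reads
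\begin{equation}
NQ_N=\sum_i\E\langle S_i\rangle^2=\sum_{p\ge0}\frac{\E_\xi\|K^{(p)}\|^2}{p!},
\label{pars}
\end{equation}
where the norm is the Euclidean norm of the tensor
\[
K^{(p)}_{i\,j_1l_1\dots j_pl_p}
=\E_g\frac{\partial^p\langle S_i\rangle}{\partial g_{j_1l_1}\cdots\partial g_{j_pl_p}}
=\left(\frac{\beta\Delta}{\sqrt{2N}}\right)^{p}\sum_{\alpha_1,\dots,\alpha_p}
\E_g\Big\langle S_i^1\prod_{s=1}^pc_s(\alpha_s)S^{\alpha_s}_{j_s}S^{\alpha_s}_{l_s}\Big\rangle ,
\]
and $\alpha_s$ runs from 1 to $s+1$. For a random field the first-order term of such an expansion gives the Schwartz--Soffer inequality \cite{SS}; for higher-order inequalities see Ref.~\onlinecite{IS}. Here every order contributes, and we extract its contribution by projecting on the chain
\[
U_{i\,j_1l_1\dots j_pl_p}=W_{ij_1}W_{l_1j_2}\cdots W_{l_{p-1}j_p}\,z_{l_p}.
\]
The vector ${\bf z}$ is either of those in Eq.~(\ref{self}), and $U={\bf z}$ for $p=0$. At fixed $p$ the scalar product is
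\begin{align}
\E_\xi(K^{(p)},U)&=N^{p+1}\left(\frac{\beta\Delta}{\sqrt{2N}}\right)^{p}
\sum_{\alpha_1,\dots,\alpha_p}\prod_{s=1}^pc_s(\alpha_s)\,
\E\Big\langle\rho_{1\alpha_1}\rho_{\alpha_1\alpha_2}\cdots\rho_{\alpha_{p-1}\alpha_p}\frac{{\bf z}\cdot\bS^{\alpha_p}}N\Big\rangle\nonumber\\
&=N^{p+1}\left(\frac{\Delta}{\sqrt{2N}}\right)^{p}\left[\mu u^p+o(1)\right].
\label{chain}
\end{align}
To get the second line we replace the last factor by $\mu$, which is allowed because $|\rho_{\alpha\gamma}|\le\|W\|$. We then sum over $\alpha_p,\alpha_{p-1},\dots,\alpha_1$ in this order. When $\alpha_s$ is summed, the preceding factors depend only on the first $s$ replicas, so Eq.~(\ref{gg}) applies and gives a factor $u/\beta$.

The tensor $K^{(p)}$ is invariant under the $2^pp!$ operations $\pi$ which permute the pairs $(j_s,l_s)$ and interchange indices within pairs. In Eq.~(\ref{chain}) we may thus replace $U$ by its average $\bar U$ over this group, for which $\|\bar U\|^2=(2^pp!)^{-1}\sum_\pi(U,\pi U)$.

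Each of $U$ and $\pi U$ joins $2p$ of the $2p+1$ indices in pairs by factors $W$. Superposing the two pairings gives one open path and some closed loops. The path contributes ${\bf z}\cdot W^m{\bf z}$ and a loop contributes $\Tr W^{m'}$, each of order at most $N$ on average. There are $p$ loops only if the two pairings coincide. In that case $\pi$, which fixes the position $i$, also fixes $j_1$, then $l_1$, then $j_2$, and so on, so it is the identity. With $\zeta=\lim\E|{\bf z}|^2/N>0$ we obtain
\begin{equation}
\E_\xi\|\bar U\|^2=\frac{N^{p+1}}{2^pp!}\left[\zeta w^p+o(1)\right].
\label{norm}
\end{equation}
By Eqs.~(\ref{chain}, \ref{norm}) and the Schwarz inequality, the $p$-th term of Eq.~(\ref{pars}) is at least $N[\mu^2\kappa^p/\zeta+o(1)]$. All terms are nonnegative, so we may keep any finite number of them as $N\to\infty$. Thus
\[
1\ge Q\equiv\liminf Q_N\ge\frac{\mu^2}{\zeta}\sum_{p\ge0}\kappa^p .
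\]
For ${\bf z}=W^{1/2}{\bm\xi}$ we have $\mu=\lambda u$, which shows that $\kappa<1$ (if $u=0$, then $\kappa=0$). The choice ${\bf z}={\bf e}$ then gives, at every regular point,
\begin{equation}
Q\,(1-\kappa)\ge\tilde M^2,\qquad \kappa=\frac{\Delta^2u^2}{w}\le1-\tilde M^2 .
\label{stab}
\end{equation}
In the spherical model the first relation becomes an equality for $W=\chi$, since Eqs.~(11), (13), (15) and (20) of Ref.~\onlinecite{Tim} combine into $Q\,[1-\Delta^2\int_{\bf k}\chi({\bf k})^2]=M^2$.

The lower bound on $\chi$ comes from rotations. Rotate each $\bS_x$ by the angle $t\theta_x$ in the plane $(1,a)$, $a\ge2$. This is an orthogonal map $\bS\to O\bS$, and we accompany it by $g\to OgO^{\rm T}$. The joint flow preserves the a priori spin measure, the distribution of $g$ and the energy $X$. Let $\cD$ be its derivative at $t=0$. Since $\cD\ln Z=-\beta\langle\cD\cH\rangle$, invariance of the two measures gives $\E\langle\cD A\rangle=\beta\,\E\langle A;\cD\cH\rangle$ for any smooth observable $A$. Using this also for $A=\cD\cH$, we get from the Schwarz inequality
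\begin{equation}
\left(\E\langle\cD A\rangle\right)^2\le\beta\,\E\langle A;A\rangle\;\E\langle\cD^2\cH\rangle .
\label{bog}
\end{equation}

Take $\theta_x=\cos{\bf k}x$ and $A=\sum_x\theta_xS_{x,a}$, and put $|\theta|^2=\sum_x\theta_x^2$. By translation invariance $\E\langle\cD A\rangle=M_N|\theta|^2$ and $\beta\,\E\langle A;A\rangle=\chi_{aa}({\bf k})|\theta|^2$. Further,
\[
\cD^2\cH_0=J\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2\left(S_{x,1}S_{y,1}+S_{x,a}S_{y,a}\right)\le\varepsilon({\bf k})|\theta|^2 .
\]
The field contributes $hM_N|\theta|^2$ to $\E\langle\cD^2\cH\rangle$. The source contributes at most $\lambda\sqrt{n\|W\|}\,|\theta|^2$, and $X$ contributes nothing. Therefore
\begin{equation}
\chi_{aa}({\bf k})\ge\frac{M_N^2}{hM_N+\varepsilon({\bf k})+\lambda\sqrt{n\|W\|}},\qquad a=2,\dots,n .
\label{low}
\end{equation}

To combine the two bounds, fix $h>0$ at which $P$ is differentiable in $h$ and $M=M(h)>0$. Let $W$ act on the transverse components with $W({\bf k})=[hM+\varepsilon({\bf k})]^{-1}$, so that $w=(n-1)\int_{\bf k}W({\bf k})^2$. Approach $(\Delta,h,0)$ through regular points. By convexity $\tilde M\to M$, and Eq.~(\ref{low}) gives $\liminf u\ge M^2w$. Equation (\ref{stab}) now yields our first result,
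\begin{equation}
(n-1)\,\Delta^2M^4\int_{\bf k}\frac1{[hM+\varepsilon({\bf k})]^2}\le1-M^2 .
\label{main}
\end{equation}
By right continuity of $M$ it holds at every $h>0$ with $M(h)>0$.

For $d\le4$ the integral diverges as $h\to0$. So \emph{the spontaneous magnetization vanishes for all $n\ge2$, $\Delta>0$ and $T>0$}. For $h<J$ we can keep only the region $Jk^2<hM$ when $d<4$, and the region $h<Jk^2<J$ when $d=4$. This gives
\begin{equation}
M\le C\left[\frac{J^dh^{4-d}}{(n-1)^2\Delta^4}\right]^{1/(4+d)}\quad(d<4),\qquad
M\le C\left[\frac{J^2}{(n-1)\Delta^2\ln(J/h)}\right]^{1/4}\quad(d=4).
\label{rates}
\end{equation}
The constant $C$ depends only on $d$, so the bounds are uniform down to zero temperature. For $d=3$ the field enters through $J^3h/\Delta^4$. The same combination gives the low-field magnetization of the weakly disordered spherical model \cite{Tim}.

We next show that the demagnetized state is a spin glass rather than a paramagnet. At $h=0$ the quantity $Q_N$ vanishes by spin inversion, and glass order is measured by $q_N$. Integration by parts in $g$ gives, with or without the source,
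\begin{equation}
\partial_\Delta P_N=\frac{\beta\Delta}2\,(1-q_N).
\label{dP}
\end{equation}
We therefore define $q=1-(2T/\Delta)\,\partial^+_\Delta P(\Delta,0)$, using the right derivative. By convexity $\liminf q_N\ge q$, both at $h=0$ and when $h\to0$ after $N\to\infty$.

Let $\nu$ range over the translation-invariant Gibbs states of the pure magnet $\cH_0$ at temperature $T$, and put
\[
B(T)=\inf_\nu\ \frac{\beta^2}n\sum_{x\in\mathbb{Z}^d}\left[\nu(\bS_0\cdot\bS_x)\right]^2 .
\]
When the Gibbs state is unique, this is the sum of the squared susceptibilities of the pure magnet. We shall prove that
\begin{equation}
\Delta^2B(T)>1\quad\Longrightarrow\quad q>0 .
\label{crit}
\end{equation}

Let $\sigma_\nu$ be the probability measure on the Brillouin zone with Fourier coefficients $\nu(\bS_0\cdot\bS_x)$. Let $W$ now act on all spin components, so that $w=n\int_{\bf k}W({\bf k})^2$. By Parseval's identity,
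\[
\sqrt{B(T)}=\inf_\nu\ \sup_{w\le1}\ \beta\int W\,d\sigma_\nu .
\]
The states $\nu$ form a compact convex set, the functions $W$ form a convex set, and the integral is affine and continuous in each. The minimax theorem \cite{Sion} thus allows us to interchange $\inf$ and $\sup$. If $\Delta^2B>1$, there is a single $W$ with
\begin{equation}
w\le1,\qquad \beta\Delta\int W\,d\sigma_\nu>1\quad\text{for all }\nu .
\label{W}
\end{equation}
We use this $W$ in the source.

Suppose that $q\le0$. For small $s>0$ choose a regular point $(\Delta',h,\lambda)$ with $s<\Delta'-\Delta<2s$ and $h,\lambda<s^2$. As $\tilde P$ is convex and locally Lipschitz,
\[
\partial_\Delta\tilde P(\Delta',h,\lambda)\ge\frac{\tilde P(\Delta',h,\lambda)-\tilde P(\Delta,h,\lambda)}{\Delta'-\Delta}\ge\partial_\Delta^+P(\Delta,0)-O(s).
\]
By Eq.~(\ref{dP}), $\lim q_N=O(s)$ at this point. Let $\nu$ be a local weak limit of the averaged states $\E\langle\cdot\rangle$, taken along subsequences as $N\to\infty$ and then $s\to0$. It is translation invariant.

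This $\nu$ is a Gibbs state of the pure magnet. To see it, let $\cD_x$ generate a rotation of the spin $\bS_x$ alone in a coordinate plane, $\cD_x\bS_x=\Omega\bS_x$ with $\Omega$ antisymmetric. For a smooth local function $f$ we have $\langle\cD_xf\rangle=\beta\langle f\cD_x\cH\rangle$. Integration by parts in $g$, with $\bS_x\cdot\Omega\bS_x=0$, gives
\[
\E\langle f\cD_xX\rangle=-\beta\Delta'\,\E\left\langle f(\bS^1)\,R_{12}\;\bS^2_x\cdot\Omega\bS^1_x\right\rangle=O(\sqrt{q_N}).
\]
The field and the source contribute $O(h+\lambda)$. In the limit, $\nu(\cD_xf)=\beta\nu(f\cD_x\cH_0)$. Now replace $f$ by $fe^{\beta\cH_\Lambda}$, where $\cH_\Lambda$ contains the bonds of $\cH_0$ touching a finite set $\Lambda$. We find that the measure $e^{\beta\cH_\Lambda}\nu$ is invariant under independent rotations of the spins in $\Lambda$, which is the Gibbs condition.

Finally, $N^{-1}\Tr W\chi=\beta\,\E\langle\rho_{11}-\rho_{12}\rangle$, where $0\le\E\langle\rho_{12}\rangle\le\|W\|Q_N\le\|W\|\sqrt{q_N}$. Hence $u\to\beta\int W\,d\sigma_\nu$ as $s\to0$. By Eq.~(\ref{W}) we get $\kappa>1$ for small $s$. This contradicts Eq.~(\ref{stab}) and proves Eq.~(\ref{crit}).

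The criterion can be compared with the spherical solution. For the semicircular band of half-width $\bar J$ used in Ref.~\onlinecite{Tim}, the pure paramagnet has $\int_{\bf k}\chi({\bf k})^2=(T^2-\bar J^2/4)^{-1}$. With this value of $B$ the condition $\Delta^2B>1$ reads $T<\sqrt{\bar J^2/4+\Delta^2}$, which reproduces the exact $T_g$ found there.

If all the states $\nu$ have long-range order, then $B=\infty$ and Eq.~(\ref{crit}) applies at every $\Delta>0$. For $d\ge3$ this is so at least for
\begin{equation}
T<T_0\equiv\left[n\int_{\bf k}\frac1{\varepsilon({\bf k})}\right]^{-1}.
\label{T0}
\end{equation}
We recall the argument, because it is needed for every state $\nu$. Fr\"ohlich, Simon and Spencer \cite{FSS} proved that the pure magnet with even $L$ obeys $\langle e^{{\bf f}\cdot\bS}\rangle_0\le\exp(T\,{\bf f}\cdot\varepsilon^{-1}{\bf f}/2)$ whenever $\sum_x{\bf f}_x=0$. Average this over Gaussian ${\bf f}$ with covariance $t\varepsilon({\bf k})\varphi({\bf k})$, where $\varphi\ge0$ is an even trigonometric polynomial and $t>0$ is small. Every translation-invariant Gibbs state is a tangent to the pressure \cite{Geo}, so
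\[
\frac t2\int\varepsilon\varphi\,d\sigma_\nu\le\lim\frac1N\ln\left\langle e^{t\,\bS\cdot\varepsilon\varphi\bS/2}\right\rangle_0\le-\frac n2\int_{\bf k}\ln(1-tT\varphi).
\]
Letting $t\to0$ shows that, away from ${\bf k}=0$, the density of $\sigma_\nu$ is at most $nT/\varepsilon$. Thus $\sigma_\nu$ has an atom of weight at least $1-T/T_0$ at ${\bf k}=0$, and $B=\infty$.

So \emph{for $d=3,4$, $T<T_0$ and every $\Delta>0$ we have $M_0=0$ and $q>0$}, although the pure magnet is ferromagnetic there. For the three-dimensional Heisenberg model $T_0\approx1.32J$.

It remains to treat random couplings which decay with distance. We drop the source, take $L$ odd, and replace $X$ in Eq.~(\ref{ham}) by
\begin{equation}
X=\sum_{\{x,y\}}v(x-y)\,\bS_x\cdot G_{xy}\bS_y,\qquad
v(r)=v(-r)\ne0\ \text{ for all } r\neq0,\qquad \sum_rr^2v(r)^2<\infty .
\label{dip}
\end{equation}
Here $x-y$ is the shortest vector between two distinct sites. The matrices $G_{xy}=G_{yx}^{\rm T}$ are independent for different pairs. Each is a standard Gaussian element of the space of symmetric traceless $n\times n$ matrices, to which the dipolar tensor belongs. The space of all $n\times n$ matrices may be used instead with no change in the proof. The dipolar decay $v=r^{-3}$ in $d=3$ satisfies Eq.~(\ref{dip}).

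By Jensen's inequality, removing one random bond changes $\E\ln Z$ by at most $\beta^2\Delta^2v^2/2$. Cutting the lattice into cubes of side $\ell$ therefore changes $P_N$ by an amount which vanishes as $\ell\to\infty$. So $P(h)$ exists and is also the limit for isolated cubes. It does not depend on the direction of the field.

We rotate the spins in the plane $(1,2)$ as before, and conjugate $G_{xy}$ by the rotation through the mean angle $t(\theta_x+\theta_y)/2$. The distribution of the disorder is preserved, so Eq.~(\ref{bog}) holds. The product $\bS_x\cdot G_{xy}\bS_y$ becomes $e^{t\delta\Omega}\bS_x\cdot G_{xy}e^{-t\delta\Omega}\bS_y$ with $\delta=(\theta_x-\theta_y)/2$. Its second derivative is linear in $G_{xy}$, with a coefficient of Euclidean norm at most $4\delta^2$. By Gaussian integration by parts its average is at most $4\delta^2\beta\Delta|v|$ in absolute value. Summing over bonds with $\theta_x=\cos{\bf k}x$, we get
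\[
\E\langle\cD^2\cH\rangle\le(h+J'k^2)|\theta|^2,\qquad J'=J+\frac{\beta\Delta^2}2\sum_rr^2v(r)^2 .
\]

This disorder couples to quadrupolar variables, and we apply the Schwartz--Soffer argument to them, as was done for random anisotropy in Ref.~\onlinecite{Fel}. For fixed $r\ne0$ let
\[
a_x=S_{x,1}S_{x+r,2}+S_{x,2}S_{x+r,1},\qquad
\chi_r(x)=\beta\,\E\langle a_0;a_x\rangle,\qquad
\eta_r=\E\langle S_{0,1}S_{r,1}-S_{0,2}S_{r,2}\rangle .
\]
For $A=\sum_x\theta_xa_x$ we have $\E\langle\cD A\rangle=\eta_r(1+\cos{\bf k}r)|\theta|^2$. Equation (\ref{bog}) then bounds the Fourier transform of $\chi_r$ from below by $\eta_r^2(1+\cos{\bf k}r)^2/(h+J'k^2)$.

On the other hand, one standard Gaussian coordinate of $G_{x,x+r}$ enters $-\cH$ with the coefficient $\Delta v(r)a_x/\sqrt2$. Its covariance with $\langle a_0\rangle$ is $\Delta v(r)\chi_r(x)/\sqrt2$. These coordinates are independent and $|a_0|\le1$, so Bessel's inequality gives $\Delta^2v(r)^2\sum_x\chi_r(x)^2\le2$. Together the two bounds yield
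\begin{equation}
\Delta^2v(r)^2\,\Big(\limsup_{N\to\infty}\eta_r^4\Big)\int_{\bf k}\frac{(1+\cos{\bf k}r)^4}{(h+J'k^2)^2}\le2 .
\label{eta}
\end{equation}
For $d\le4$ every $\eta_r$ with $r\ne0$ thus vanishes when $N\to\infty$ and then $h\to0$.

To pass from $\eta_r$ to the magnetization, let ${\bf m}$ be the mean spin of a cube of side $\ell$, with $L$ a multiple of $\ell$. We have $\E\langle m_1^2\rangle\ge M_N^2$ and $\E\langle m_1^2-m_2^2\rangle=\ell^{-2d}\sum_{x,y}\eta_{y-x}$. Only the terms $x=y$ of this sum can survive the limit, so
\begin{equation}
\liminf_{h\to0}\,\liminf_{N\to\infty}\E\langle{\bf m}^2\rangle\ge2M_0^2-\ell^{-d}.
\label{block}
\end{equation}

An upper bound follows in the manner of Lebowitz and Penrose \cite{LP}. Add the energy $-t\ell^d{\bf m}^2$, $t>0$, in each cube of the tiling. By Jensen's inequality this raises $P_N$ by at least $t\,\E\langle{\bf m}^2\rangle$. Now cut the cubes apart, let $h\to0$, and use
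\[
t\,{\bf m}^2=\max_{|{\bf b}|\le2t}\left({\bf b}\cdot{\bf m}-\frac{b^2}{4t}\right).
\]
Restricting ${\bf b}$ to a fine finite net bounds the partition function of a cube by a finite sum of partition functions in uniform fields, with an arbitrarily small error per site. The logarithm of each has variance $O(\ell^d)$. As $\ell\to\infty$, the increase of $P$ is therefore at most
\[
\max_{0\le b\le2t}\left[P(b)-P(0)-\frac{b^2}{4t}\right]\le\max_b\left[bM(2t)-\frac{b^2}{4t}\right]=t\,M(2t)^2 .
\]
Comparison with Eq.~(\ref{block}) gives $2M_0^2\le M(2t)^2$, and $t\to0$ gives $2M_0^2\le M_0^2$. Hence \emph{$M_0=0$ for the couplings (\ref{dip}) as well, for $d\le4$ and all $n\ge2$, $\Delta>0$, $T>0$}.

The absence of a threshold found in Ref.~\onlinecite{Tim} is thus not an artifact of the spherical limit. It holds for Heisenberg and XY spins, both with infinite-range random tensor exchange and with statistically isotropic random couplings of dipolar range.

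Some questions remain open. Equation (\ref{rates}) does not decide whether the finite susceptibility plateau of the spherical model survives at finite $n$. Glass order has been proved only for the infinite-range exchange, and condition (\ref{crit}) only as a sufficient one. The proofs use the tensor character of the disorder, so they do not cover a purely scalar random exchange $g_{xy}\bS_x\cdot\bS_y$. Finally, we have left out the mean dipolar interaction and the crystal anisotropy. They break the rotational symmetry behind Eq.~(\ref{bog}) and may restore a threshold in real crystals \cite{Aha}.

\end{document}
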